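\documentclass[a4paper,11pt]{scrartcl}
\usepackage{lmodern,microtype}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}

\title{Two balls maximize the second Steklov eigenvalue for only one normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider all normalizations of the Steklov eigenvalues of Euclidean domains by powers of the
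boundary measure and the volume for which the exponent of the boundary measure lies in $[0,1]$.
For the exponent $1$ and $d\geq7$, Vinokurov proved that the supremum of the second nonzero
eigenvalue is approached by two copies of a maximizing sequence for the first one.
We prove that in these dimensions this fails for every other exponent. In particular, at fixed
boundary measure, connected domains beat all disconnected ones by a definite amount, in
contrast with the planar case. The connected domains are obtained by overlapping two balls and
perforating their cores.
\end{abstract}

\section{Introduction and main results}

Throughout, a domain is a bounded open set $\Omega\subset\R^d$ with Lipschitz boundary, possibly
disconnected, and $\omega_d$ is the volume of the unit ball. The Steklov eigenvalues
\[
  0=\sigma_0(\Omega)\leq\sigma_1(\Omega)\leq\sigma_2(\Omega)\leq\cdots\nearrow\infty
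\]
are the numbers $\sigma$, counted with multiplicity, for which some nonzero harmonic function
satisfies $\partial_\nu u=\sigma u$ on $\partial\Omega$.

In many isoperimetric problems the second eigenvalue is optimized by two copies of the optimizer
of the first. Bucur and Henrot \cite{BH19} proved this for Neumann eigenvalues at fixed volume.
For Steklov eigenvalues at fixed boundary length, it holds among simply connected planar domains
by Girouard--Polterovich \cite{GP10}, and among all planar domains by
Girouard--Karpukhin--Lagac\'e \cite{GKL21}. On the other hand, computations at fixed area
\cite{AKO17,BBG17} produce connected optimal shapes.

The answer thus depends on the normalization. For $\alpha\in[0,1]$, set
\begin{equation}\label{eq:functional}
  F_k^\alpha(\Omega):=\sigma_k(\Omega)\abs{\partial\Omega}^{\alpha}
  \abs{\Omega}^{\frac{1-(d-1)\alpha}{d}},
  \qquad S_k(\alpha):=\sup_{\Omega}F_k^\alpha(\Omega).
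\end{equation}
These functionals are scale invariant. The value $\alpha=0$ corresponds to fixing the volume,
and $\alpha=\frac1{d-1}$ to fixing the boundary measure. The suprema are finite by
\cite{CEG11} and the isoperimetric inequality. Taking $k$ disjoint copies of a domain shows that
\[
  S_k(\alpha)\geq k^{\frac{1+\alpha}{d}}S_1(\alpha).
\]
Brock \cite{Bro01} proved that $S_1(0)=\omega_d^{1/d}$. At the other endpoint, Vinokurov
\cite{Vin26} proved that for $d\geq7$,
\begin{equation}\label{eq:vinokurov}
  S_1(1)=\tfrac{d(d-1)}{d-2}\,\omega_d^{2/d},\qquad S_2(1)=2^{2/d}S_1(1).
\end{equation}
Both values are approached by perforated balls: one ball for $S_1(1)$ and two for $S_2(1)$.
Our main result says that the second identity in \eqref{eq:vinokurov} singles out the
normalization $\alpha=1$.

\begin{theorem}\label{thm:main}
Let $d\geq7$ and $\alpha\in[0,1]$. Then
\[
  S_2(\alpha)=2^{\frac{1+\alpha}{d}}S_1(\alpha)\quad\text{if and only if}\quad\alpha=1.
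\]
More precisely, if $\alpha<1$, then $S_k(\alpha)>k^{\frac{1+\alpha}{d}}S_1(\alpha)$ for every
$k\geq2$. For $\alpha=0$, this inequality holds in all dimensions $d\geq3$.
\end{theorem}

In the plane, $\sup_\Omega\sigma_k(\Omega)\abs{\partial\Omega}=8\pi k$ by \cite{GKL21}, so at
fixed boundary length nothing is lost by using disconnected domains. This does not persist in
high dimensions.

\begin{corollary}\label{cor:perimeter}
Let $d\geq7$. Then
\[
  \sup_{\Omega\ \mathrm{disconnected}}\sigma_2(\Omega)\abs{\partial\Omega}^{\frac1{d-1}}
  <\sup_{\Omega\ \mathrm{connected}}\sigma_2(\Omega)\abs{\partial\Omega}^{\frac1{d-1}}.
\]
\end{corollary}

For $\alpha>0$ the round ball is not the domain to beat. Fraser and Schoen \cite{FS19} showed
that removing a small central ball already increases the first eigenvalue at fixed boundary
measure. We must therefore compare with all domains, and we do so by prescribing the volume and
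the eigenvalue and estimating the boundary measure. Define
\begin{equation}\label{eq:profile}
  f(r):=\begin{cases}1,&0\leq r\leq1,\\[2pt]
  \dfrac{(d-1)r+r^{1-d}}{d},&r\geq1,\end{cases}
\end{equation}
and, for $R>1$,
\begin{equation}\label{eq:parameters}
  V(R):=\omega_dR^d,\qquad \sigma(R):=\frac{f'(R)}{f(R)},\qquad
  P(R):=d\omega_d\left(R^{d-1}+\frac{d-1}{(d-2)\sigma(R)}\right).
\end{equation}
We will see in Proposition~\ref{prop:one-ball} that a domain with volume $V(R)$ and
$\sigma_1\geq\sigma(R)$ has boundary measure at most $P(R)$. The next theorem shows that the
doubled bound is false for $\sigma_2$, whatever the value of $R$.

\begin{theorem}\label{thm:double}
Let $d\geq7$ and $R>1$. There exists a connected domain $\Omega\subset\R^d$ such that
\[
  \abs{\Omega}=2V(R),\qquad \sigma_2(\Omega)>\sigma(R),\qquad \abs{\partial\Omega}>2P(R).
\]
\end{theorem}

These results fall short of a full solution of the maximization problem. We do not determine
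$S_2(\alpha)$ for $\alpha<1$, and for $\alpha>0$ we do not treat the dimensions $3\leq d\leq6$.

\begin{question}
Let $0<\alpha<1$. Is $S_2(\alpha)$ approached by perforations of a single connected domain of
revolution with a mirror symmetry?
\end{question}

\subsection{Strategy of the proof}

Perforation by many small holes allows one to replace the boundary measure of a domain $D$ by
$\mathcal H^{d-1}|_{\partial D}+w\,dx$ for a weight $w\geq0$. This idea is due to
Girouard--Henrot--Lagac\'e \cite{GHL21} and Girouard--Karpukhin--Lagac\'e \cite{GKL21}.
Mass can be added in this way, but the mass carried by $\partial D$ cannot be removed.

The model for the first eigenvalue is the ball of radius $R$ with a weight proportional to
$\abs{x}^{-2}$ on the unit ball. This weight and the role of the dimension $7$ come from
\cite{Vin26}. The first eigenfunctions are the components of
\[
  u(x):=f(\abs{x})\frac{x}{\abs{x}}.
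\]
We bound all other domains by the model using the method of Weinberger \cite{Wei56}, together
with a weighted isoperimetric inequality as in \cite{Bro01}.

The key observation is that $\abs{u}=1$ on the support of the weight, whereas $\abs{u}=f(R)>1$
on the boundary. To first order, a unit of boundary mass therefore lowers the sum of the first
$d$ eigenvalues as much as $f(R)^2$ units of mass in the core. If two balls overlap slightly,
each of them loses a boundary cap of area $m$ and a volume of order $o(m)$. In exchange, we may
add almost $f(R)^2m$ to the mass of each core. The cap affects only one of the $d$
eigenfunctions, and we distribute the new mass anisotropically to match this. The net gain is
a multiple of $(f(R)^2-1)m$. It disappears in the limit $R\to1$, which corresponds to
$\alpha=1$.

The closest construction we know is that of Ji \cite{Ji26}, who joined three elongated balls to
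show that unions of balls do not maximize the third nonzero Neumann eigenvalue. There the gain
comes from the cyclic arrangement of the balls. Here it comes from the lost boundary and is
already present for two balls.

Section~\ref{sec:prelim} contains the perforation lemma and the spectral analysis of the model.
The main results are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Let $D$ be a connected domain and let $w\geq0$ be integrable with compact support in $D$.
We write $\mu_w:=\mathcal H^{d-1}|_{\partial D}+w\,dx$ and
\[
  \lambda_k(D,w):=\inf_{W}\sup_{\phi\in W\setminus\{0\}}
  \frac{\int_D\abs{\nabla\phi}^2}{\int\phi^2\,d\mu_w},
\]
where $W$ ranges over the $(k+1)$-dimensional subspaces of $H^1(D)$, and a quotient with zero
denominator is $+\infty$. Thus $\lambda_k(D,0)=\sigma_k(D)$. If the form
$\int_D\abs{\nabla\phi}^2-\lambda\int\phi^2\,d\mu_w$ is nonnegative on a subspace of codimension
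$k$, then $\lambda_k(D,w)\geq\lambda$.

We need only one half of the homogenization results of \cite{GHL21,GKL21}, and we include a
proof.

\begin{lemma}\label{lem:perforation}
Let $d\geq3$. There are connected domains $D_j\subset D$ such that
\[
  \abs{D_j}\to\abs{D},\qquad \abs{\partial D_j}\to\abs{\partial D}+\int_Dw,\qquad
  \liminf_{j\to\infty}\sigma_k(D_j)\geq\lambda_k(D,w).
\]
\end{lemma}

\begin{proof}
Replacing $w$ by $\min\{w,n\}$ does not decrease $\lambda_k$. By a diagonal argument we may
therefore assume that $w$ is bounded.

Divide $\R^d$ into cubes of side $1/j$. For each cube $C$ with $m_C:=\int_Cw>0$, remove from $D$
the closed ball $B_C$ with the same center and $\abs{\partial B_C}=m_C$. Its radius satisfies
$r_C=O(j^{-d/(d-1)})=o(1/j)$. For large $j$ these cubes lie in $D$, and we obtain a connected
domain $D_j$ with $\abs{D_j}\to\abs{D}$ and $\abs{\partial D_j}=\abs{\partial D}+\int_Dw$.

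Using a fixed extension operator from $2B_C\setminus B_C$ to $2B_C$ that preserves constants,
rescaled to each hole, we extend every $\phi\in H^1(D_j)$ to $D$ so that
$\norm{\nabla\phi}_{L^2(D)}\leq c\norm{\nabla\phi}_{L^2(D_j)}$. Here and below $c$ does not
depend on $j$. Let $\phi_C$ be the mean of $\phi$ over $C$. The trace inequality on $B_C$,
H\"older's inequality, and the Sobolev--Poincar\'e inequality on $C$ give
\[
  \int_{\partial B_C}(\phi-\phi_C)^2
  \leq c\,r_C\int_{B_C}\abs{\nabla\phi}^2+\frac{c}{r_C}\int_{B_C}(\phi-\phi_C)^2
  \leq c\,r_C\int_C\abs{\nabla\phi}^2.
\]
We also have $\int_Cw(\phi-\phi_C)^2\leq cj^{-2}\int_C\abs{\nabla\phi}^2$. Since $\partial B_C$
and $w\,dx|_C$ have the same mass, summation over the cubes yields
\begin{equation}\label{eq:norms}
  \Bigl|\norm{\phi}_{L^2(\partial D_j)}-\norm{\phi}_{L^2(\mu_w)}\Bigr|
  \leq o(1)\norm{\nabla\phi}_{L^2(D)}.
\end{equation}

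Pass to a subsequence along which $\sigma_k(D_j)$ tends to its lower limit $\lambda$, which we
may assume finite. Choose the first $k+1$ eigenfunctions of $D_j$ orthonormal in
$L^2(\partial D_j)$. Their extensions are bounded in $H^1(D)$. After passing to a further
subsequence, they converge weakly in $H^1(D)$ and strongly in $L^2(\mu_w)$. By \eqref{eq:norms},
the limits are orthonormal in $L^2(\mu_w)$. If $\phi_j\rightharpoonup\phi$ is a fixed linear
combination of them, then $\mathbf 1_{D_j}\nabla\phi_j\rightharpoonup\nabla\phi$ in $L^2(D)$,
because $\abs{D\setminus D_j}\to0$. Hence
$\int_D\abs{\nabla\phi}^2\leq\lambda\int\phi^2\,d\mu_w$, and $\lambda_k(D,w)\leq\lambda$.
\end{proof}

We now describe the model. Let $B_r$ denote the ball of radius $r$ centered at the origin. Fix
$R>1$, and write $B=B_R$, $\sigma=\sigma(R)$, $r=\abs{x}$, and $\theta=x/\abs{x}$. Set
\[
  w_0:=\frac{d-1}{\sigma r^2}\mathbf 1_{B_1},\qquad
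  Q(\phi):=\int_B\abs{\nabla\phi}^2-\sigma\int_Bw_0\phi^2-\sigma\int_{\partial B}\phi^2.
\]
By \eqref{eq:parameters}, $\abs{\partial B}+\int_Bw_0=P(R)$. For $a\in\R^d$, let
$u_a:=f(r)\,a\cdot\theta\in H^1(B)$, and put
\[
  E:=\{u_a: a\in\R^d\},\qquad
  H:=\Bigl\{\phi\in H^1(B):\int_{\partial B}\phi=0\Bigr\}.
\]
We denote the norm of $H^1(B)$ by $\norm{\cdot}$ and the orthogonal complement of $E$ in $H$
by $H'$.

\begin{lemma}\label{lem:gap}
Let $d\geq7$. There is $c>0$ such that
\[
  Q(u_a+\psi)\geq c\norm{\psi}^2\qquad\text{for all }a\in\R^d,\ \psi\in H'.
\]
In particular, $\lambda_1(B,w_0)\geq\sigma$.
\end{lemma}

\begin{proof}
Expanding $\int_B\abs{\nabla\phi+\frac{d-2}{2r}\phi\,\theta}^2\geq0$ gives the Hardy inequality
\[
  \frac{(d-2)^2}{4}\int_B\frac{\phi^2}{r^2}
  \leq\int_B\abs{\nabla\phi}^2+\frac{d-2}{2R}\int_{\partial B}\phi^2.
\]
Thus $Q$ is bounded on $H^1(B)$, and
\begin{equation}\label{eq:garding}
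  Q(\phi)\geq c_0\int_B\abs{\nabla\phi}^2-C\int_{\partial B}\phi^2,
  \qquad c_0:=1-\frac{4(d-1)}{(d-2)^2}.
\end{equation}
We have $c_0>0$ because $d\geq7$.

Decompose $\phi\in H$ into its radial part and a part with zero mean on every sphere centered
at the origin. The two parts are $Q$-orthogonal. The radial part vanishes on $\partial B$, so
by \eqref{eq:garding} the form $Q$ is positive on it unless it is zero.

For the second part, note that $f(\abs{x})$ is of class $C^{1,1}$ and satisfies
\[
  f''+\frac{d-1}{r}f'=\frac{d-1}{r^2}f\,\mathbf 1_{\{r>1\}},\qquad f'(R)=\sigma f(R).
\]
Integration by parts therefore gives
\[
  Q(\phi)=\int_Bf^2\abs{\partial_r(\phi/f)}^2
  +\int_B\frac{\abs{\nabla_\theta\phi}^2-(d-1)\phi^2}{r^2}.
\]
If $\phi$ has zero spherical means, the last integral is nonnegative by the Poincar\'e
inequality on $\Sph^{d-1}$. Both integrals vanish exactly when $\phi\in E$. Hence $Q\geq0$ on
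$H$, with null space $E$, and $Q(u_a+\psi)=Q(\psi)$ for $\psi\in H'$.

Suppose that $\psi_j\in H'$, $\norm{\psi_j}=1$, and $Q(\psi_j)\to0$. Since $Q$ is bounded and
nonnegative on $H$, it is weakly lower semicontinuous there. Every weak limit of $\psi_j$
thus lies in $E\cap H'=\{0\}$. It follows that $\psi_j\to0$ in $L^2(B)$ and in
$L^2(\partial B)$. Then \eqref{eq:garding} gives $\norm{\psi_j}\to0$, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The comparison with one ball}

\begin{proposition}\label{prop:one-ball}
Let $d\geq3$ and $R>1$. If $\abs{\Omega}=V(R)$ and $\sigma_1(\Omega)\geq\sigma(R)$, then
$\abs{\partial\Omega}\leq P(R)$.
\end{proposition}

\begin{proof}
Write $\sigma=\sigma(R)$ and $u(x)=f(\abs{x})x/\abs{x}$. The vector field
$y\mapsto\int_{\partial\Omega}u(y-x)\,d\mathcal H^{d-1}(x)$ is continuous by dominated
convergence and points outward on large spheres, so it has a zero. After a translation, we may
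assume that $\int_{\partial\Omega}u=0$. The components of $u$ are then trial functions for
$\sigma_1(\Omega)$, and
\[
  \sigma\int_{\partial\Omega}f^2\leq\int_\Omega\abs{\nabla u}^2.
\]
The field $X:=(f^2-1)\theta$ is locally Lipschitz, and $\abs{X}=f^2-1$. The divergence theorem
gives $\int_{\partial\Omega}(f^2-1)\geq\int_\Omega\dv X$. Hence
\begin{equation}\label{eq:calibration}
  \sigma\abs{\partial\Omega}\leq\int_\Omega\bigl(\abs{\nabla u}^2-\sigma\dv X\bigr).
\end{equation}

The integrand is a nonincreasing function of $r$. Indeed, for $r\leq1$ we have
$\abs{\nabla u}^2=(d-1)/r^2$ and $\dv X=0$, while for $r\geq1$,
\[
  \abs{\nabla u}^2=\frac{d-1}{d}\bigl(d-1+r^{-2d}\bigr),\qquad
  \dv X=2ff'+(d-1)\,\frac{f^2-1}{r-1}\cdot\frac{r-1}{r}.
\]
The last expression vanishes at $r=1$ and is nondecreasing, because $f$ is positive,
nondecreasing and convex, with $f(1)=1$ and $f'(1)=0$.

The right-hand side of \eqref{eq:calibration} therefore does not decrease when $\Omega$ is
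replaced by $B_R$. Since $u$ is harmonic for $r>1$ and $f'(1)=0$,
\[
  \int_{B_R}\abs{\nabla u}^2=\frac{d(d-1)}{d-2}\,\omega_d+\sigma f(R)^2\abs{\partial B_R},
  \qquad
  \int_{B_R}\dv X=\bigl(f(R)^2-1\bigr)\abs{\partial B_R}.
\]
Substituting these values, we obtain $\sigma\abs{\partial\Omega}\leq\sigma P(R)$.
\end{proof}

\begin{corollary}\label{cor:one-ball}
Let $d\geq3$ and $0<\alpha<1$. There exists $R>1$ such that
\[
  S_1(\alpha)\leq G(R):=\sigma(R)P(R)^\alpha V(R)^{\frac{1-(d-1)\alpha}{d}}.
\]
\end{corollary}

\begin{proof}
The function
\[
  s(R):=R\sigma(R)=\frac{(d-1)(1-R^{-d})}{d-1+R^{-d}}
\]
increases from $0$ to $1$ on $(1,\infty)$. With $A:=d^\alpha\omega_d^{(1+\alpha)/d}$, we have
\[
  G(R)=A\,s(R)\left(1+\frac{d-1}{(d-2)s(R)}R^{2-d}\right)^{\alpha}.
\]
Since $\alpha<1$, $G(R)\to0$ as $R\to1$. As $R\to\infty$,
\[
  G(R)=A\left(1+\alpha\tfrac{d-1}{d-2}R^{2-d}+o(R^{2-d})\right).
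\]
Since $\alpha>0$, the function $G$ attains its supremum on $(1,\infty)$, and this supremum
exceeds $A$.

Let $\Omega$ be a domain with $\sigma_1(\Omega)>0$, and set
$s:=\sigma_1(\Omega)(\abs{\Omega}/\omega_d)^{1/d}$. Brock's inequality states that $s\leq1$.
If $s<1$, choose $R$ with $s(R)=s$ and rescale $\Omega$ to have volume $V(R)$. Then
$\sigma_1(\Omega)=\sigma(R)$, and Proposition~\ref{prop:one-ball} gives
$F_1^\alpha(\Omega)\leq G(R)$. If $s=1$, the proposition applies after rescaling for every $R$
and gives $F_1^\alpha(\Omega)\leq G(R)/s(R)$, which tends to $A$ as $R\to\infty$. In both
cases, $F_1^\alpha(\Omega)\leq\max G$.
\end{proof}

\subsection{Two overlapping balls}\label{sec:overlap}

Let $B=B_R$, and write $x=(x_1,x')$. For small $\epsilon>0$, set $t:=\sqrt{R^2-\epsilon^2}$ and
\[
  B^\epsilon:=B\cap\{x_1<t\},\qquad \Gamma:=\partial B\cap\{x_1>t\},\qquad m:=\abs{\Gamma}.
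\]
Then $m\sim\omega_{d-1}\epsilon^{d-1}$ and $\abs{B\setminus B^\epsilon}=O(\epsilon^{d+1})=o(m)$.
Let $D^\epsilon$ be the union of $B$ and its mirror image in the hyperplane $\{x_1=t\}$. It is a
connected Lipschitz domain. The hyperplane cuts it into two copies of $B^\epsilon$, and its
boundary consists of two copies of $\partial B\setminus\Gamma$. From now on, $C$ denotes
constants independent of $\epsilon$.

We transfer functions from $B^\epsilon$ to $B$ as follows. Let $\zeta$ be a smooth function equal
to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and define
\[
  \Psi(x):=x-\Bigl(\sqrt{R^2-\abs{x'}^2}-t\Bigr)_+\,
  \zeta\Bigl(\frac{R-x_1}{\epsilon}\Bigr)e_1.
\]
We have $\abs{D\Psi-I}\leq C\epsilon$, and $\Psi$ is a bi-Lipschitz map of $B$ onto $B^\epsilon$.
It is the identity on $\partial B\setminus\Gamma$ and outside the set
$U:=B\cap\{\abs{x'}<\epsilon,\ x_1>R-2\epsilon\}$, which has volume $O(\epsilon^d)$.
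Consequently,
\begin{equation}\label{eq:energy-change}
  \int_{B^\epsilon}\abs{\nabla(\phi\circ\Psi^{-1})}^2
  \geq\int_B\abs{\nabla\phi}^2-C\epsilon\int_U\abs{\nabla\phi}^2.
\end{equation}

The next lemma isolates the effect of removing the cap.

\begin{lemma}\label{lem:cap}
Let $d\geq3$, let $\kappa>0$, and let $h$ be a radial function that is smooth near $\partial B$
and satisfies $h\,\theta\in H^1(B,\R^d)$. For $a\in\R^d$ and $\psi\in H^1(B)$, the function
$\phi=h\,a\cdot\theta+\psi$ satisfies
\[
  \int_{B^\epsilon}\abs{\nabla(\phi\circ\Psi^{-1})}^2-\int_B\abs{\nabla\phi}^2
  +\kappa\int_\Gamma\phi^2
  \geq\kappa\,m\,h(R)^2a_1^2-C\sqrt\epsilon\,\bigl(m\abs{a}^2+\norm{\psi}^2\bigr).
\]
\end{lemma}

\begin{proof}
We have $\int_U\abs{\nabla\phi}^2\leq C\epsilon^d\abs{a}^2+2\norm{\psi}^2$. The error in
\eqref{eq:energy-change} is thus at most $C\epsilon(m\abs{a}^2+\norm{\psi}^2)$.

On $\Gamma$, we have $h\,a\cdot\theta=h(R)a_1+O(\epsilon\abs{a})$. By H\"older's inequality and
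the trace embedding $H^1(B)\to L^{2(d-1)/(d-2)}(\partial B)$,
\[
  \int_\Gamma\psi^2\leq Cm^{\frac1{d-1}}\norm{\psi}^2\leq C\epsilon\norm{\psi}^2.
\]
Expanding the square and applying the Cauchy--Schwarz inequality, we get
\[
  \int_\Gamma\phi^2\geq m\,h(R)^2a_1^2-C\epsilon m\abs{a}^2
  -C\sqrt{m}\,\abs{a}\cdot\sqrt\epsilon\,\norm{\psi}.
\]
The last term is at most $C\sqrt\epsilon(m\abs{a}^2+\norm{\psi}^2)$ in absolute value.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:double}}

Write $\sigma=\sigma(R)$, and set $\delta:=(f(R)^2-1)/(2d)>0$. We modify the weight by a multiple
of the bounded function
\[
  v:=\frac{1}{\omega_d}
  \left[f(R)^2\Bigl(1+\frac{d+2}{2}(d\theta_1^2-1)\Bigr)-d\delta\right]\mathbf 1_{B_1}.
\]
The means of $\theta_1^2$, $\theta_1^4$, and $\theta_1^2\theta_2^2$ over the sphere are
$\frac1d$, $\frac{3}{d(d+2)}$, and $\frac1{d(d+2)}$. Since $f=1$ on $B_1$, it follows that
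\begin{equation}\label{eq:moments}
  \int_Bv\,u_a^2=f(R)^2a_1^2-\delta\abs{a}^2,\qquad
  \int_Bv=f(R)^2-d\delta=1+d\delta.
\end{equation}
For small $\epsilon$, the weight $w_\epsilon:=w_0+mv$ is nonnegative, and $\Psi$ is the identity
on its support. Moreover,
\begin{equation}\label{eq:mass}
  \abs{\partial B\setminus\Gamma}+\int_Bw_\epsilon=P(R)+d\delta m.
\end{equation}

For a constant $\gamma\in(0,1)$ to be chosen, consider the form
\[
  Q_\epsilon(\phi):=\int_{B^\epsilon}\abs{\nabla(\phi\circ\Psi^{-1})}^2
  -(\sigma+\gamma m)\left(\int_Bw_\epsilon\phi^2+\int_{\partial B\setminus\Gamma}\phi^2\right).
\]
Let $\phi=u_a+\psi\in H$ with $\psi\in H'$. By \eqref{eq:moments},
\[
  m\int_Bv\phi^2\leq m\bigl(f(R)^2a_1^2-\delta\abs{a}^2\bigr)
  +C\sqrt m\,\bigl(m\abs{a}^2+\norm{\psi}^2\bigr).
\]
By the Hardy and trace inequalities, the terms of $Q_\epsilon$ containing $\gamma$ are at most
$C\gamma m(\abs{a}^2+\norm{\psi}^2)$ in absolute value, with $C$ independent of $\gamma$.
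We combine these bounds with Lemma~\ref{lem:gap} and with Lemma~\ref{lem:cap} for $h=f$ and
$\kappa=\sigma$. The terms $\sigma mf(R)^2a_1^2$ cancel, and we obtain
\[
  Q_\epsilon(\phi)\geq\bigl(\sigma\delta-C\gamma-C\sqrt\epsilon\bigr)m\abs{a}^2
  +\bigl(c-C\sqrt\epsilon\bigr)\norm{\psi}^2.
\]
Fix $\gamma$ with $C\gamma<\sigma\delta/2$. Then $Q_\epsilon\geq0$ on $H$ for all small
$\epsilon$.

Extend $w_\epsilon$ to $D^\epsilon$ by reflection. Consider the functions in $H^1(D^\epsilon)$
whose restrictions to both halves correspond, under the reflection and $\Psi$, to elements of
$H$. They form a subspace of codimension $2$. Adding the inequality $Q_\epsilon\geq0$ over the
two halves gives
\[
  \lambda_2(D^\epsilon,w_\epsilon)\geq\sigma+\gamma m.
\]
By \eqref{eq:mass} and Lemma~\ref{lem:perforation}, there is a connected domain
$\Omega^\epsilon\subset D^\epsilon$ with
\[
  \sigma_2(\Omega^\epsilon)\geq\sigma+\tfrac12\gamma m,\qquad
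  \abs{\partial\Omega^\epsilon}\geq2P(R)+d\delta m,\qquad
  \abs{\Omega^\epsilon}=2V(R)-o(m).
\]
A dilation by a factor $1+o(m)$ makes the volume equal to $2V(R)$. For small $\epsilon$, the
dilated domain still satisfies $\sigma_2>\sigma$ and has boundary measure greater than $2P(R)$.
\qed

\subsection{The volume normalization}

When $\alpha=0$ there is no core, and we restore the balance between the eigenfunctions by
stretching the balls.

\begin{proposition}\label{prop:volume}
Let $d\geq3$. There exists a connected domain $\Omega\subset\R^d$ with
$\sigma_2(\Omega)\abs{\Omega}^{1/d}>(2\omega_d)^{1/d}$.
\end{proposition}

\begin{proof}
We use the construction of Section~\ref{sec:overlap} with $R=1$. Let
$Q_0(\phi):=\int_B\abs{\nabla\phi}^2-\int_{\partial B}\phi^2$. The Steklov spectrum of the unit
ball consists of the nonnegative integers, and the eigenspace of $1$ consists of the linear
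functions. Hence each $\phi\in H^1(B)$ with $\int_{\partial B}\phi=0$ can be written as
$\phi=a\cdot x+\psi$, with $Q_0(\phi)\geq c\norm{\psi}^2$.

Consider the volume preserving diagonal map
\[
  L:=\exp(mT),\qquad T:=\frac{d+2}{2(d+1)\omega_d}\Bigl(e_1e_1^{\mathsf T}-\frac Id\Bigr).
\]
Pulling back by $L$ changes the energy density by
$-2m\,\nabla\phi\cdot T\nabla\phi+O(m^2)\abs{\nabla\phi}^2$. It multiplies the area element of
the sphere by $1-m\,\theta\cdot T\theta+O(m^2)$. On the function $a\cdot x$, the resulting
first order change of $Q_0$ is
\[
  m\left(-2\omega_d\,a\cdot Ta+\int_{\partial B}(a\cdot\theta)^2\,\theta\cdot T\theta\right)
  =-\frac{2(d+1)\omega_d}{d+2}\,m\,a\cdot Ta
  =-m\Bigl(a_1^2-\frac{\abs{a}^2}{d}\Bigr).
\]
The remaining terms caused by $L$ are at most $C\sqrt\epsilon(m\abs{a}^2+\norm{\psi}^2)$ in
absolute value. This includes the effect of replacing $B$ and $\partial B$ by $B^\epsilon$ and
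$\partial B\setminus\Gamma$ in the first order term. We add the estimate of Lemma~\ref{lem:cap}
with $h(r)=r$ and $\kappa=1$. For $\tilde\phi:=\phi\circ\Psi^{-1}\circ L^{-1}$ and
$\gamma\in(0,1)$, this gives
\[
  \int_{LB^\epsilon}\abs{\nabla\tilde\phi}^2
  -(1+\gamma m)\int_{L(\partial B\setminus\Gamma)}\tilde\phi^2
  \geq\Bigl(\frac1d-C\gamma-C\sqrt\epsilon\Bigr)m\abs{a}^2
  +\bigl(c-C\sqrt\epsilon\bigr)\norm{\psi}^2.
\]
The right-hand side is nonnegative for a fixed small $\gamma$ and all small $\epsilon$.
The domain $LD^\epsilon$ consists of $LB^\epsilon$ and its mirror image. As in the previous
proof, $\sigma_2(LD^\epsilon)\geq1+\gamma m$, while $\abs{LD^\epsilon}=2\omega_d-o(m)$.
\end{proof}

\subsection{Comparison of the suprema}

\subsubsection{Proof of Theorem~\ref{thm:main}}

For $\alpha=1$, the equality is \eqref{eq:vinokurov}.

Let $0<\alpha<1$ and $k\geq2$. Choose $R$ as in Corollary~\ref{cor:one-ball}, and let $\Omega$ be
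the domain given by Theorem~\ref{thm:double}. By Lemmas~\ref{lem:perforation} and~\ref{lem:gap},
there are connected domains $D_j\subset B_R$ with
\[
  \abs{D_j}\to V(R),\qquad \abs{\partial D_j}\to P(R),\qquad
  \liminf_{j\to\infty}\sigma_1(D_j)\geq\sigma(R).
\]
Let $\Omega_j$ be the disjoint union of $\Omega$ and $k-2$ translates of $D_j$. Its spectrum is
the union of the spectra of its components, so
$\sigma_k(\Omega_j)\geq\min\{\sigma_2(\Omega),\sigma_1(D_j)\}$. Moreover,
$\abs{\Omega_j}\to kV(R)$, and $\abs{\partial\Omega_j}$ tends to a limit greater than $kP(R)$.
Since $\alpha>0$,
\[
  S_k(\alpha)\geq\liminf_{j\to\infty}F_k^\alpha(\Omega_j)
  >k^{\frac{1+\alpha}{d}}G(R)\geq k^{\frac{1+\alpha}{d}}S_1(\alpha).
\]

Finally, let $\alpha=0$ and $d\geq3$. Rescale the domain of Proposition~\ref{prop:volume} so that
$\sigma_2=1$. Its volume is then greater than $2\omega_d$. Adding $k-2$ disjoint unit balls
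gives a domain with $\sigma_k\geq1$ and volume greater than $k\omega_d$. Therefore
$S_k(0)>(k\omega_d)^{1/d}=k^{1/d}S_1(0)$. \qed

\subsubsection{Proof of Corollary~\ref{cor:perimeter}}

Let $\alpha=\frac1{d-1}$. If $\Omega$ has at least three components, then $\sigma_2(\Omega)=0$.
If it has two components $\Omega_1$ and $\Omega_2$, then
$\sigma_2(\Omega)=\min_i\sigma_1(\Omega_i)$, and
\[
  \sigma_2(\Omega)^{d-1}\abs{\partial\Omega}
  \leq\sum_{i=1}^2\sigma_1(\Omega_i)^{d-1}\abs{\partial\Omega_i}\leq2S_1(\alpha)^{d-1}.
\]
Thus the supremum over disconnected domains is at most $2^{1/(d-1)}S_1(\alpha)$. By
Theorem~\ref{thm:main}, this is strictly less than $S_2(\alpha)$, which must therefore be the
supremum over connected domains. \qed

\end{document}
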